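\documentclass[letterpaper,12pt]{article}
\usepackage{float}
\usepackage{natbib}
\usepackage{amsmath}
\usepackage{amsfonts}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\floatstyle{plain}
\newfloat{algorithm}{htbp}{loa}
\floatname{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}

\usepackage{titlesec}
\titleformat{\section}{\centering\normalfont\normalsize}{\thesection.}{1em}{}
\titleformat{\subsection}{\normalfont\normalsize}{\thesubsection}{1em}{}

\title{Optimal detection of few or many changepoints with a near-linear cost for general models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
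\maketitle

\begin{abstract}
We study the exact minimisation of a penalised cost over the segmentations of $n$ observations, when the cost of a segment can be found only by fitting a model to it. The PELT algorithm applies at this level of generality, but needs a quadratic number of fits when changes are rare. Faster exact methods rely on the algebraic form of the cost. We give a method that assumes only the inequality behind PELT and always returns an exact minimiser. Consider a regular likelihood model, of any fixed dimension and possibly with dependent data, and a penalty of order $\log n$ that is at least $(2+\varepsilon)\log n$. Suppose the changes have size bounded away from zero and are at least a constant times $\log n$ apart. Then, whatever their number $m$, the method makes $\OO(n+m\log^2 n)$ fits with high probability, and the fitted segments have total length $\OO(n\log^2 n)$. A certified optimum therefore costs no more than $\OO(\log^2 n)$ fits to the whole series. When there is no change, the total length is of order $n^3$ for PELT and $n^2$ for Binary Segmentation. Lower bounds show that our rates, including their dependence on the size of the changes, are optimal up to logarithmic factors among exact methods that assume only the same inequality.
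\end{abstract}

\section{INTRODUCTION}

Long series are now segmented under a wide variety of models, such as regressions with changing coefficients, heavy-tailed location and scale families, and autoregressions. A standard estimator minimises the sum of the costs of the segments plus a penalty for each of them. For many models the cost of a segment cannot be read from cumulative sums, and must be found by running a fitting routine on that segment. The running time then depends on how many segments are fitted and on how long they are.

The PELT algorithm of \citet{KFE2012} finds the exact minimiser for any cost that cannot be increased by splitting a segment. Those authors proved that, under conditions which make the number of changepoints proportional to $n$, its expected number of fits is linear. When changes are rare this number is quadratic, and they observed that the approximate Binary Segmentation method is then much quicker. Later exact methods cope well with rare changes, but do so by exploiting the form of the cost, usually that of an exponential family \citep{Rigaill2015,Maidstone2017,Runge2025,Romano2026}. Later methods for expensive models give up exactness \citep{Zhang2023,Li2023,Qian2025}. To our knowledge, no exact method with the generality of PELT was known to be subquadratic when changes are rare.

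We give such a method, called {\bf T}iled {\bf O}ptimal {\bf P}artitioning (TOP). It fits a fixed collection of $\OO(n)$ segments, and combines the results into a lower bound on the cost of every other segment. It then minimises this lower bound, fits the segments close to the minimiser, and repeats. When it stops, the lower bound certifies that its answer is optimal. Statistical assumptions enter only into the running time.

Our main result, Theorem \ref{thm:main}, shows that for regular models the total length of the fitted segments is $\OO(n\log^2 n)$. The number of changepoints may be anything from zero to a constant times $n/\log n$. For likelihood costs the penalty may be as small as $(2+\varepsilon)\log n$. In this setting exact search is asymptotically cheaper than the first step of Binary Segmentation.

Section \ref{sec:back} sets up the problem and reviews earlier work. Section \ref{sec:top} describes TOP and gives upper and lower bounds on its cost. Section \ref{sec:ex} checks our conditions for several models, and Section \ref{sec:disc} discusses what is left open. Proofs are in the Supplementary Material, which follows the discussion.

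\section{BACKGROUND}\label{sec:back}

Given data $y_1,\ldots,y_n$ and integers $0\le t<s\le n$, we write $(t,s]$ for the segment $y_{t+1},\ldots,y_s$ and $\C(t,s)$ for its cost. For a penalty $\beta>0$ we wish to minimise
\begin{equation}\label{eq:aim}
\sum_{i=1}^{k+1}\left[\C(v_{i-1},v_i)+\beta\right]
\end{equation}
over $k\ge0$ and $0=v_0<v_1<\cdots<v_{k+1}=n$. Throughout, the cost is \emph{superadditive}:
\begin{equation}\label{eq:super}
\C(t,x)+\C(x,s)\le \C(t,s)\qquad\mbox{for all } t<x<s.
\end{equation}
This is true whenever $\C$ is the minimum over a parameter of a sum of losses. \citet{KFE2012} allow an extra constant $K$ on the left of \eqref{eq:super}. Replacing $\C$ by $\C+K$ and $\beta$ by $\beta-K$ removes it without altering \eqref{eq:aim}.

A \emph{fit} is one evaluation of $\C(t,s)$, and its \emph{length} is $s-t$. We count both the fits and their total length. Suppose a fit of length $\ell$ takes time $T(\ell)$, with $T(\ell)/\ell$ non-decreasing. Then fits of total length $Vn$ take time at most $V\,T(n)$, the time of $V$ fits to the whole series. Other arithmetic operations and comparisons have unit cost.

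\subsection{Exact methods}

\paragraph{{\itshape Optimal Partitioning and PELT}}
Let $F(s)$ be the minimal penalised cost of the first $s$ observations, with $F(0)=0$. Optimal Partitioning \citep{Jackson2005} solves
\begin{equation}\label{eq:op}
F(s)=\min_{t<s}\left\{F(t)+\C(t,s)+\beta\right\},
\end{equation}
which takes $n(n+1)/2$ fits of total length about $n^3/6$. PELT drops $t$ from later minimisations once $F(t)+\C(t,s)>F(s)$. If every initial part of the series is best left unsplit, then \eqref{eq:super} shows that this never happens, and nothing is saved.

\paragraph{{\itshape Pruning for particular costs}}
Functional pruning \citep{Rigaill2015,Maidstone2017} tracks the cost as a function of the last segment's parameter. DUST \citep{Runge2025} tests a dual form of the same condition in exponential families of any dimension. The rules of \citet{Tatti2013} and \citet{Romano2026} compare segment means in one-parameter families. These methods are very fast where they apply, but they need more than the values of $\C$.

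\subsection{Approximate methods}

Binary Segmentation \citep{Scott1974} splits greedily. Its first step compares $\C(0,t)+\C(t,n)$ over all $t$, so it already has total length $n(n-1)$. \citet{Zhang2023} replace the fits in PELT by gradient updates. \citet{Li2023} solve \eqref{eq:op} on a coarse grid and then refine locally. Closest to our work is Reliever \citep{Qian2025}, which fits only a fixed multiscale family of $\OO(n)$ intervals, related to the seeded intervals of \citet{Kovacs2023}, and uses the fitted models as proxies on other segments. None of these methods is guaranteed to minimise \eqref{eq:aim}.

\subsection{Lazy search}

Minimising \eqref{eq:aim} is a shortest path problem with expensive edge weights. A known strategy for such problems is to find a shortest path for cheap lower bounds, evaluate its edges, and repeat. It appears as coarse-to-fine dynamic programming in \citet{Raphael2001} and as lazy search in \citet{Dellin2016}. We adopt this strategy. We also borrow two standard devices: covering any interval by a few precomputed ones \citep{YaoAC1982}, and grouping well-separated pairs of points \citep{Callahan1995}. Our contribution is a lower bound that is both cheap and sharp enough for changepoint problems, together with the analysis of the resulting search.

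\section{A TILED OPTIMAL PARTITIONING METHOD}\label{sec:top}

A \emph{tiling} of a segment is a partition of it into consecutive \emph{pieces}. By \eqref{eq:super}, the total cost of the pieces is a lower bound on the cost of the segment. Such a bound is poor if the tiling has many pieces, because each piece overfits the noise. It is also poor if a cut falls near a true change, because that change is then fitted without penalty. We therefore average two tilings that have few pieces and whose cuts avoid each other.

For an integer $i\ge0$, called a \emph{level}, put
\[
t^{[i]}=2^i\left(\lfloor t/2^i\rfloor+2\right),\qquad s_{[i]}=2^i\left(\lfloor s/2^i\rfloor-1\right).
\]
Then
\begin{equation}\label{eq:dist}
2^i<t^{[i]}-t\le 2^{i+1},\qquad 2^i\le s-s_{[i]}<2^{i+1}.
\end{equation}
Call $(t,s]$ \emph{short} if $\lfloor s/8\rfloor-\lfloor t/8\rfloor\le3$, so that $s-t\le31$. Otherwise its \emph{scale} is the largest $J$ with $\lfloor s/2^J\rfloor-\lfloor t/2^J\rfloor\ge4$. In that case $J\ge3$, $t^{[J]}<s_{[J]}$ and $s-t<2^{J+3}$.

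Fix a \emph{ladder} $0=l_0<l_1<\cdots$ of multiples of 4. Unless stated otherwise we take
\begin{equation}\label{eq:ladder}
l_{k+1}-l_k=4\left\lceil \tfrac14\log_2(k+2)\right\rceil .
\end{equation}
Let $(t,s]$ have scale $J$. For $\sigma\in\{0,2\}$, let $i_\sigma$ be the member of $\{J-3,\ldots,J\}$ that is congruent to $\sigma$ modulo 4. \emph{Tiling $\sigma$} cuts $(t,s]$ at $t^{[i]}$ and $s_{[i]}$, for $i=i_\sigma$ and for every $i=l_k+\sigma<i_\sigma$. It thus has one long central piece, with rapidly shrinking pieces on either side. For a short segment, both tilings consist of the segment itself. Define
\[
\LL(t,s)=\frac12\sum_{\sigma\in\{0,2\}}\ \sum_{\mbox{\scriptsize pieces $(x,x']$ of tiling $\sigma$}}\C(x,x').
\]
Then $\LL\le\C$. Let $q$ be the largest number of pieces in any tiling.

\begin{lemma}\label{lem:tile}
\begin{itemize}
\item[(a)] With the ladder \eqref{eq:ladder}, $q=\OO(\log n/\log\log n)$. The tilings of all segments use only $\OO(n)$ distinct pieces, of total length $\OO(n\log^2n)$.
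\item[(b)] With the ladder $l_k=4k\lceil(\varepsilon/4)\log_2n\rceil$, for fixed $\varepsilon>0$, $q=\OO(1)$. There are $\OO(n\log n)$ distinct pieces, of total length $\OO(n^{1+\varepsilon})$.
\item[(c)] For any ladder and any $t<\tau<s$, one of the two tilings of $(t,s]$ has all its cuts at distance at least $\frac13\min(\tau-t,s-\tau)$ from $\tau$.
\end{itemize}
\end{lemma}
{\bf Proof.} See Section S1 of the Supplementary Material. \hfill $\Box$

Algorithm \ref{alg:top} keeps a set $\mathcal{E}$ of fitted segments. It works with the cost $\C_{\mathcal{E}}$ that equals $\C$ on $\mathcal{E}$ and $\LL$ elsewhere. No segment is fitted twice.

\begin{algorithm}[t]
\begin{footnotesize}
\rule{\textwidth}{1mm}
\underline{TOP Method}

\begin{tabular}{ll}
{\bf Input:} & A routine that evaluates a superadditive cost $\C$, and a penalty $\beta$.\\
{\bf Initialise:} & Fit every piece of every tiling. Let $\mathcal{E}$ be the set of short segments, and $\rho=1$.
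\end{tabular}

{\bf Iterate}
\begin{enumerate}
\item Find $0=v_0<\cdots<v_{k+1}=n$ minimising \eqref{eq:aim} with $\C_{\mathcal{E}}$ in place of $\C$.
\item If every $(v_{i-1},v_i]$ is in $\mathcal{E}$, stop.
\item For each $i$, fit and add to $\mathcal{E}$ all $(t,s]$ with $|t-v_{i-1}|\le\rho$ and $|s-v_i|\le\rho$.
\item Double $\rho$.
\end{enumerate}
{\bf Output} the changepoints $v_1,\ldots,v_k$.

\rule{\textwidth}{1mm}
\caption{{\footnotesize Tiled Optimal Partitioning.}}\label{alg:top}
\end{footnotesize}
\end{algorithm}

To describe its cost, fix a reference segmentation $0=\tau_0<\tau_1<\cdots<\tau_{m+1}=n$ and an integer $w\ge1$ such that every $\tau_j-\tau_{j-1}>2w$. Neither is known to the algorithm. Define the disjoint \emph{windows}
\[
W_0=\{0\},\qquad W_j=\{t:|t-\tau_j|\le w\}\quad(1\le j\le m),\qquad W_{m+1}=\{n\}.
\]
Call the data \emph{stable} if, for every function $\C'$ with $\LL\le\C'\le\C$, every minimiser of \eqref{eq:aim} with cost $\C'$ has exactly $m$ changepoints, one in each of $W_1,\ldots,W_m$.

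\begin{theorem}\label{thm:cost}
For every superadditive cost, TOP stops and returns a minimiser of \eqref{eq:aim}. If the data are stable, it stops within $\log_2w+4$ iterations. After initialisation it then makes $\OO((m+1)w^2)$ fits, of total length $\OO(nw^2)$. All its other work takes $\OO(nw\log n)$ operations.
\end{theorem}
{\bf Proof.} See Section S2 of the Supplementary Material. \hfill $\Box$

Stability says that the estimator remains consistent when its costs are perturbed downwards as far as $\LL$. Theorem \ref{thm:cost} thus turns a bound on the localisation error into a bound on the running time.

\subsection{Near-Linear Computational Cost of TOP}

We first give conditions for stability that make no reference to a parametric model. Let $b_1,\ldots,b_n$ be random variables, to be thought of as the losses at the true parameters, and put
\[
X(t,s)=\C(t,s)-\sum_{i=t+1}^s b_i,\qquad
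d(t,s)=\sum_{j:\,t<\tau_j<s}\min(\tau_j-t,\ s-\tau_j,\ w).
\]
So $d(t,s)$ measures how far $(t,s]$ straddles the reference changepoints.

\begin{theorem}\label{thm:stable}
Suppose that $A\ge1$ and $\lambda,\mu,\kappa>0$ satisfy the following.
\begin{itemize}
\item[(A1)] For all $0\le x_0<\cdots<x_r\le n$,
\[
\E\exp\Big\{-\lambda\sum_{k=1}^rX(x_{k-1},x_k)\Big\}\le A^r\exp\Big\{-\kappa\sum_{k=1}^rd(x_{k-1},x_k)\Big\}.
\]
\item[(A2)] There are random variables $U(t)$, with $U(\tau_j)=0$ for $0\le j\le m+1$, such that $X(t,s)\le U(t)+U(s)$ whenever $t\in W_{j-1}$ and $s\in W_j$. For all $\JJ\subseteq\{1,\ldots,m\}$ and $t_j\in W_j$,
\[
\E\exp\Big\{\mu\sum_{j\in\JJ}U(t_j)\Big\}\le\prod_{j\in\JJ}Ae^{\kappa|t_j-\tau_j|}.
\]
\item[(A3)] $\kappa w\ge12\lambda\beta$.
\end{itemize}
Put $H=4(2w+1)A^q$. Then, for any ladder and any $0<\eta\le1/7$, the probability that the data are not stable is at most
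\begin{equation}\label{eq:fail}
2n\,H^{2+2\lambda/(\eta\mu)}\,e^{-(1-\eta)\lambda\beta}.
\end{equation}
\end{theorem}
{\bf Proof.} See Section S3 of the Supplementary Material. \hfill $\Box$

Condition (A1) says that each fit gains only a bounded amount from the noise, and loses in proportion to how far it straddles a change. Condition (A2) bounds the price of misplacing a changepoint. Condition (A3) asks that the segments be long enough for the changes to be detected. The bound \eqref{eq:fail} does not involve $m$. If $A$, $\lambda$ and $\mu$ are fixed and $w=n^{o(1)}$, the ladder \eqref{eq:ladder} gives $H=n^{o(1)}$. The bound is then small once $\lambda\beta\ge(1+\varepsilon)\log n$.

With a larger penalty no probability model is needed.

\begin{corollary}\label{cor:det}
Let $\gamma,\kappa>0$ and $M\ge1$. Suppose that $X(t,s)\ge\kappa\,d(t,s)-\gamma$ for all $t<s$. Suppose also that the first sentence of (A2) holds, with $U(t)\le\gamma+M\kappa|t-\tau_j|$ for $t\in W_j$. If $\beta\ge19Mq\gamma$ and $\kappa w\ge12\beta$, the data are stable.
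\end{corollary}
{\bf Proof.} See Section S3 of the Supplementary Material. \hfill $\Box$

Any uniform deviation bounds of this form for a cost therefore give a running time for TOP. With the ladder of Lemma \ref{lem:tile}(b), the penalty need only be a constant multiple of $M\gamma$.

\subsection{TOP for regular models}

Let $\Theta\subset\mathbb{R}^p$ be compact and convex, let $g_i(\theta)$ be the loss of observation $i$, and take
\[
\C(t,s)=\min_{\theta\in\Theta}\sum_{i=t+1}^sg_i(\theta).
\]
The loss $g_i$ may involve earlier observations. The true parameter is $\theta(i)=\theta_j\in\Theta$ for $\tau_{j-1}<i\le\tau_j$. In the following conditions, $\Theta$ and the positive constants $a,c_1,c_2,\lambda_0,R$ do not depend on $n$.
\begin{itemize}
\item[(B1)] The gradient $\nabla g_i$ is Lipschitz on $\Theta$ with a random constant $M_i$. For all non-random vectors $z_i$ with $|z_i|\le a$ and numbers $u_i\in[0,a]$,
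\[
\E\exp\Big\{\sum_i\big[z_i\cdot\nabla g_i(\theta(i))+u_iM_i\big]\Big\}\le\exp\Big\{c_1\sum_i\big(|z_i|^2+u_i\big)\Big\}.
\]
\item[(B2)] For all $x_0<\cdots<x_r$, and every non-random sequence $\vartheta(i)\in\Theta$ that is constant on each $(x_{k-1},x_k]$,
\[
\E\exp\Big\{-\lambda_0\sum_i\big[g_i(\vartheta(i))-g_i(\theta(i))\big]\Big\}\le c_1^r\exp\Big\{-c_2\sum_i|\vartheta(i)-\theta(i)|^2\Big\},
\]
where both sums are over $x_0<i\le x_r$.
\item[(B3)] $\delta\le|\theta_{j+1}-\theta_j|\le R\delta$ for all $j$, where $\delta\le1$ and $1/\delta=n^{o(1)}$.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume (B1)--(B3). Fix $\varepsilon>0$ and let $(1+\varepsilon)\lambda_0^{-1}\log n\le\beta=\OO(\log n)$. There is a constant $c$ for which the following holds for all large $n$, uniformly over the number $m\ge0$ and the positions of the changepoints. If every true segment has length at least $c\,\delta^{-2}\log n$, then with probability at least $1-n^{-\varepsilon/2}$, TOP makes
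\[
\OO\big(n+m\,\delta^{-4}\log^2n\big)\ \mbox{ fits, of total length }\ \OO\big(\delta^{-4}\,n\log^2n\big),
\]
and performs $\OO(\delta^{-2}n\log^2n)$ other operations. If $\varepsilon\ge4$, these bounds also hold in expectation.
\end{theorem}
{\bf Proof.} See Section S4 of the Supplementary Material. \hfill $\Box$

Condition (B1) is a smoothness and tail condition, and (B2) expresses identifiability. For twice the negative log-likelihood, Section \ref{sec:ex} shows that $\lambda_0$ can be taken arbitrarily close to $1/2$. The theorem then covers penalties of order $\log n$ down to $(2+\varepsilon)\log n$. This includes the Schwarz penalty $(p+1)\log n$ for every $p\ge2$.

For fixed $\delta$, the number of fits is $\OO(n)$ whenever $m=\OO(n/\log^2n)$, and is $\OO(n\log n)$ for every admissible $m$. The fits are requested in $\OO(\log\log n)$ batches, each of which can be run in parallel.

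Taking $\C'=\C$ in the definition of stability, the proof also shows that the estimator finds exactly $m$ changepoints, each within $\OO(\delta^{-2}\log n)$ of the truth. For consistency results of this type see \citet{YaoYC1988}, \citet{Tickle2020}, \citet{Wang2020} and \citet{Zheng2022}. Like those works, our proof compares a segmentation with one built from the true changepoints. The new requirement is that the conclusion hold for all costs between $\LL$ and $\C$ at once.

\subsection{Lower bounds}

Call an algorithm \emph{exact} if it learns about $\C$ only through fits and returns a minimiser of \eqref{eq:aim} for every superadditive $\C$. It may be randomised, provided it is never wrong.

Take a noiseless signal that alternates between $0$ and $\delta\le1/2$ at $\tau_1,\ldots,\tau_m$. Let $\C_0(t,s)$ be its residual sum of squares on $(t,s]$, and put $\C=\C_0-1$. Let $\log n\le\beta=\OO(\log n)$ and $w=\lceil24\beta/\delta^2\rceil$, and suppose that all true segments are longer than $2w$.

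\begin{theorem}\label{thm:lower}
For large $n$ this cost satisfies the conditions of Corollary \ref{cor:det}, so TOP makes $\OO(n+(m+1)\delta^{-4}\log^2n)$ fits, of total length $\OO(\delta^{-4}n\log^2n)$. On this cost, every exact algorithm
\begin{itemize}
\item[(a)] makes at least $n$ fits;
\item[(b)] if $m\ge2$, makes at least $(m-1)/(16\delta^4)$ fits, of total length at least $(\tau_m-\tau_1)/(32\delta^4)$;
\item[(c)] if $m=0$, makes fits of total length $\Omega(n\log n)$.
\end{itemize}
\end{theorem}
{\bf Proof.} See Section S5 of the Supplementary Material. \hfill $\Box$

So for equally spaced changes with $m\ge2$, both rates are optimal up to a factor of order $\log^2n$. Part (b) also shows that near-linear total length is impossible in general unless $1/\delta=n^{o(1)}$. Two changes with $\delta^2$ of order $(\log n)/n$ can be detectable, and yet force $\Omega(n^2/\log^2n)$ fits.

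\section{EXAMPLES}\label{sec:ex}

We use the following inequality several times. If all jumps have size at least $\delta$, then for every $\vartheta$,
\begin{equation}\label{eq:energy}
\sum_{i=t+1}^s|\vartheta-\theta(i)|^2\ge\tfrac12\delta^2\,d(t,s).
\end{equation}
To see this, pair the $\min(\tau_j-t,s-\tau_j,w)$ observations just before $\tau_j$ with the same number just after it. Each pair contributes at least $\delta^2/2$, and the pairs for different $j$ are disjoint.

\subsection{Likelihood Costs}\label{sec:lik}

Let $f_i(\theta)$ be the conditional density of $y_i$ given the past, evaluated at the data, in a correctly specified model. Take $g_i=-2\log f_i$. Suppose there are $h\ge1$ and $c_3>0$ such that, whenever $(t,t+h]$ lies in the $j$th true segment,
\begin{equation}\label{eq:hell}
\E\Big[\prod_{i=t+1}^{t+h}\big\{f_i(\vartheta)/f_i(\theta_j)\big\}^{1/2}\ \Big|\ y_1,\ldots,y_t\Big]\le e^{-c_3|\vartheta-\theta_j|^2}\qquad\mbox{for all }\vartheta\in\Theta .
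\end{equation}
If the true segments have length at least $h$, then (B2) holds for every $\lambda_0\in(1/4,1/2)$.

Indeed, a likelihood ratio has conditional mean at most 1. By H\"older's inequality, raising the exponent in \eqref{eq:hell} from $1/2$ to $2\lambda_0$ leaves the bound true with $c_3$ replaced by $(2-4\lambda_0)c_3$. Cut each $(x_{k-1},x_k]$ at the true changepoints, and pack each part with blocks of length $h$. A part of length at least $h$ is at least half covered. For each $k$ there are at most two shorter parts, and they contribute a bounded amount to $\sum|\vartheta(i)-\theta(i)|^2$. Successive conditioning now gives (B2), as each uncovered observation contributes a factor of at most 1.

For (B1) it is enough that $\nabla g_i(\theta(i))$ has conditional mean zero and norm at most $M_i$, and that $\E(e^{a'M_i}\mid y_1,\ldots,y_{i-1})\le2$ for some fixed $a'>0$. This follows from $e^x\le1+x+x^2e^{|x|}$ and successive conditioning.

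For independent observations, \eqref{eq:hell} with $h=1$ asks that the squared Hellinger distance be at least a multiple of $|\vartheta-\theta_j|^2$. This holds on compact sets for smooth identifiable families with non-singular Fisher information. The conditions therefore cover
\begin{itemize}
\item changes in the mean and variance of Normal data, or in the location and scale of Student $t$ data, with the scale bounded away from zero;
\item changes in logistic or Poisson regression, with independent and identically distributed bounded covariates whose second moment matrix is non-singular.
\end{itemize}
Of these, only the Normal cost can in general be computed from cumulative sums.

\subsection{Changes within Autoregressive Data}

Let $y_i=\theta(i)\cdot Y_i+e_i$, where $Y_i=(y_{i-1},\ldots,y_{i-p})$, the $e_i$ are independent standard Normal, and $y_i=0$ for $i\le0$. Suppose each $\theta_j$ has $\ell_1$ norm at most a fixed $\varrho\in(0,1)$. Up to a constant, $g_i(\theta)=(y_i-\theta\cdot Y_i)^2$. So $\nabla g_i(\theta(i))=-2e_iY_i$ and $M_i=2|Y_i|^2$.

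By induction, the coefficient of $e_k$ in $y_i$ is at most $\varrho^{(i-k)/p}$ in absolute value. The linear map from the innovations to the data therefore has bounded norm. Hence $\sum u_iM_i$ is a non-negative quadratic form in the innovations, with largest eigenvalue $\OO(\max u_i)$ and trace $\OO(\sum u_i)$. For small $u_i$ this gives $\log\E\exp(\sum u_iM_i)=\OO(\sum u_i)$. Next, $\exp\{\sum[-4e_i\,z_i\cdot Y_i-8(z_i\cdot Y_i)^2]\}$ has mean 1. By the Cauchy--Schwarz inequality,
\[
\E\exp\Big\{-2\sum e_i\,z_i\cdot Y_i\Big\}\le\Big[\E\exp\Big\{4\sum|z_i|^2M_i\Big\}\Big]^{1/2}.
\]
One more use of that inequality gives (B1).

For \eqref{eq:hell} take $h=p+1$, and note that
\[
\{f_i(\vartheta)f_i(\theta_j)\}^{1/2}=f_i\big(\tfrac12(\vartheta+\theta_j)\big)\exp\big\{-[(\vartheta-\theta_j)\cdot Y_i]^2/8\big\}.
\]
The left side of \eqref{eq:hell} is thus at most the mean of $e^{-Z^2/8}$, where $Z=(\vartheta-\theta_j)\cdot Y_{t+h}$ and the series is continued from time $t$ with coefficients $(\vartheta+\theta_j)/2$. Whatever the past, $Y_{t+h}$ is then Normal with covariance at least a constant times the identity. So this mean is at most $(1+c_4|\vartheta-\theta_j|^2)^{-1/2}$ for some $c_4>0$. As $\Theta$ is bounded, \eqref{eq:hell} follows.

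\subsection{Changes in Mean with Arbitrary Noise}

Let $y_i=\theta(i)+e_i$ in any dimension, with the least squares cost and jumps of size between $\delta$ and $R\delta$. Assume only that $|\sum_{i=t+1}^se_i|^2\le\gamma_0(s-t)$ for all $t<s$. Then Corollary \ref{cor:det} applies, with $b_i=|e_i|^2$, $\gamma=7\gamma_0$, $\kappa=\delta^2/8$ and $M=16R^2$.

To check this, suppose $(t,s]$ contains $k$ changes, and let $D$ be the residual sum of squares of the signal on it. Expanding the cost, and applying the noise bound to each of the $k+1$ constant parts, gives
\[
X(t,s)\ge D-2\{D(k+1)\gamma_0\}^{1/2}-\gamma_0\ge D/2-(2k+3)\gamma_0 .
\]
Here $D\ge\delta^2d(t,s)/2$ by \eqref{eq:energy}, and $d(t,s)\ge(k-2)w$. The conditions of the corollary on $\beta$ and $w$ imply $\delta^2w\ge16\gamma_0$. Hence $X(t,s)\ge\delta^2d(t,s)/8-7\gamma_0$. Finally, giving $u$ consecutive observations the mean of the neighbouring segment raises their loss by at most $2uR^2\delta^2+\gamma_0$, which supplies $U$.

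\section{DISCUSSION}\label{sec:disc}

The inequality behind PELT is enough for near-linear exact segmentation, whether the changes are few or many, provided they are separated and not too small. No sufficient statistics, convexity or independence are required. By Theorem \ref{thm:lower}, a substantially better guarantee would have to use more about the model than this inequality.

Our guarantee has limits. It concerns penalties large enough for consistency, and stops just short of $\beta=2\log n$. It assumes that all segments are long enough to be detected. It therefore complements the theorem of \citet{KFE2012}, which treats a fixed penalty and segments of bounded mean length. Running the two algorithms side by side gives both guarantees. When our conditions fail TOP is still exact, and it never makes more fits than Optimal Partitioning.

The results are asymptotic, and we report no timings. The factor $H$ in \eqref{eq:fail} becomes negligible only slowly, and we would expect the specialised methods of Section \ref{sec:back} to remain faster for one-parameter exponential families. It would be useful to close the logarithmic gap between the upper and lower bounds, and to allow some of the changes to be undetectable.

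\section*{SUPPLEMENTARY MATERIAL}

\subsection*{S1\quad Proof of Lemma \ref{lem:tile}}

Let $N$ be the number of $k$ with $l_k\le\log_2n$, and put $\Delta_k=l_{k+1}-l_k$. A tiling uses at most $N+1$ levels, so $q\le2N+3$. There are three kinds of piece.

\emph{End pieces and short segments.} The lowest level in tiling $\sigma$ is $\sigma$, so the first and last pieces have length at most 8. Together with the short segments, these number $\OO(n)$ and have total length $\OO(n)$.

\emph{Central pieces.} The piece $(t^{[i]},s_{[i]}]$ with $i=i_\sigma$ has endpoints that are multiples of $2^i$, and length less than $2^{J+3}\le2^{i+6}$. There are $\OO(n/2^i)$ such pieces for each $i$. In all they number $\OO(n)$ and have total length $\OO(n\log n)$.

\emph{Side pieces.} On the left these are $(t^{[i']},t^{[i]}]$, where $i'=l_k+\sigma<i\le l_{k+1}+\sigma$ and $k<N$. Such a piece is determined by $i'$, $i$ and $\lfloor t/2^{i'}\rfloor$, and has length at most $2^{i+1}$. The same holds on the right. So side pieces number $\OO(n\sum_{k<N}\Delta_k2^{-l_k})$ and have total length $\OO(n\sum_{k<N}2^{\Delta_k})$.

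For the ladder \eqref{eq:ladder}, $k+2\le2^{\Delta_k}\le16(k+2)$, and so $2^{l_k}\ge(k+1)!$. Hence $N=\OO(\log n/\log\log n)$, the first sum is $\OO(1)$, and the second is $\OO(N^2)$. This proves (a). In (b), $N\le1+1/\varepsilon$ and $2^{\Delta_k}\le16n^\varepsilon$, which gives the stated bounds.

Part (c) is trivial for short segments. Otherwise let $\phi(x)=\min(x-t,s-x)$. By \eqref{eq:dist} and $t^{[J]}<s_{[J]}$, a cut $x$ at level $i$ has $2^i\le\phi(x)\le2^{i+1}$. Levels from different tilings differ by at least 2. So if $x$ and $x'$ are cuts from different tilings, one of $\phi(x)$ and $\phi(x')$ is at least twice the other. Suppose both cuts were at distance less than $\phi(\tau)/3$ from $\tau$. Since $\phi$ is 1-Lipschitz, both values would lie strictly between $2\phi(\tau)/3$ and $4\phi(\tau)/3$, which is a contradiction. \hfill $\Box$

\subsection*{S2\quad Proof of Theorem \ref{thm:cost}}

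\emph{Exactness.} Once step 3 has been run with $\rho\ge n$, the set $\mathcal{E}$ contains every segment, so the algorithm stops. The output has the same penalised cost under $\C$ as under $\C_{\mathcal{E}}$, and it is optimal for $\C_{\mathcal{E}}$. As $\C_{\mathcal{E}}\le\C$, it is optimal for $\C$.

\emph{Fits.} Suppose the data are stable. Since $\LL\le\C_{\mathcal{E}}\le\C$, step 1 always returns $m$ changepoints with $v_j\in W_j$. After step 3 has been run with $\rho\ge2w$, the set $\mathcal{E}$ contains every $(t,s]$ with $t\in W_{j-1}$ and $s\in W_j$, and the next iteration stops. So step 3 is run only with $\rho<4w$, and there are at most $\log_2w+4$ iterations.

One run of step 3 considers at most $(m+1)(2\rho+1)^2$ segments. Because $2w(m+1)<n$, their total length is at most
\[
(2\rho+1)^2\{n+2\rho(m+1)\}\le5n(2\rho+1)^2 .
\]
Summing over $\rho=1,2,4,\ldots$ gives the bounds on the fits.

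\emph{Other work.} We show that step 1 takes $\OO((n+|\mathcal{E}|)\log n)$ operations. A \emph{block} of level $i$ is a set of $t$ with a common value of $\lfloor t/2^i\rfloor$. For a segment of scale $J$, write
\[
\LL(t,s)=\LL^-_J(t)+\LL^0_J(t,s)+\LL^+_J(s),
\]
collecting the pieces to the left of the central pieces, the central pieces, and the pieces to their right. All values of $\LL_J^\pm$ can be tabulated once in $\OO(n\log n)$ operations, using running sums along the ladder. The term $\LL^0_J(t,s)$ takes constant time to find, and depends on $t$ only through its block of level $J-3$. For given $s$ and $J$, the $t$ for which $(t,s]$ has scale $J$ form at most four blocks of level $J$, and hence at most 32 blocks of level $J-3$.

Solve \eqref{eq:op} with cost $\C_{\mathcal{E}}$ for $s=1,\ldots,n$. Segments in $\mathcal{E}$ are treated one at a time. For the rest, it is enough to find, in each of the $\OO(\log n)$ blocks just described, the least value of $F(t)+\LL^-_J(t)$ among those $t$ with $(t,s]\notin\mathcal{E}$.

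When $F$ is known on a block, put these values in a heap. Building all $\OO(n)$ heaps takes $\OO(n\log n)$ operations. Entries are extracted from a heap only when first needed, and are then kept in a sorted list. A query reads the list from the start, skipping any $t$ with $(t,s]\in\mathcal{E}$. Each member of $\mathcal{E}$ is skipped at most once. So there are $\OO(n+|\mathcal{E}|)$ extractions, each costing $\OO(\log n)$, which proves the claim.

For stable data, the iteration with radius $\rho$ has $|\mathcal{E}|=\OO(n+(m+1)\rho^2)$. The total work is therefore $\OO(\{n\log(2w)+(m+1)w^2\}\log n)$, which is $\OO(nw\log n)$. \hfill $\Box$

\subsection*{S3\quad Proofs of Theorem \ref{thm:stable} and Corollary \ref{cor:det}}

Comparing one estimated changepoint with the truth is not enough, because its neighbours may also be misplaced. We therefore extend the comparison in both directions until we reach well-placed changepoints, and take a union bound over the resulting stretches.

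Put $z=(\eta\mu)^{-1}\log H$ and $\xi=A^qe^{-(1-\eta)\lambda\beta}$. We may assume that \eqref{eq:fail} is at most 1. Since $2H^2\ge4A^q$, this gives $n\xi\le1/4$. Write $X_{\LL}(t,s)=\LL(t,s)-\sum_{i=t+1}^sb_i$.

\paragraph{{\itshape Step 1: a moment bound for $\LL$}}
For $x_0<\cdots<x_r$ we claim that
\begin{equation}\label{eq:momL}
\E\exp\Big\{-\lambda\sum_kX_{\LL}(x_{k-1},x_k)\Big\}\le A^{qr}\exp\Big\{-\frac{\kappa}{6}\sum_kd(x_{k-1},x_k)\Big\}.
\end{equation}
For each $\sigma$, the tilings of the $r$ segments join into one sequence of at most $qr$ consecutive pieces. Let $X_\sigma$ and $d_\sigma$ be the sums of $X$ and $d$ over these pieces. The sum on the left of \eqref{eq:momL} is $(X_0+X_2)/2$. By the Cauchy--Schwarz inequality and (A1), the expectation is at most $A^{qr}e^{-\kappa(d_0+d_2)/2}$. By Lemma \ref{lem:tile}(c), each term of $d(x_{k-1},x_k)$ is at most three times a corresponding term of $d_0$ or $d_2$. This proves \eqref{eq:momL}.

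\paragraph{{\itshape Step 2: what instability implies}}
Suppose the data are not stable. Take a cost $\C'$ and a minimiser for it that violate the definition. Call the changepoints of this minimiser, together with $0$ and $n$, its \emph{vertices}. In each window that contains a vertex, the vertex nearest to $\tau_j$ (the left one, in case of a tie) is the \emph{representative}. All other vertices are \emph{false}. There is a false vertex or an empty window.

Call a representative $t$ an \emph{anchor} if $U(t)\le z$. In particular $0$ and $n$ are anchors. So there are consecutive anchors $a\in W_k$ and $b\in W_l$, with $k<l$, that have a false vertex or an empty window between them.

Let $f$ be the number of false vertices in $(a,b)$. Among the windows $W_{k+1},\ldots,W_{l-1}$, let $u$ be the number that are empty, and let $\JJ$ index the others. For $j\in\JJ$ let $t_j$ be the representative, and put $\delta_j=|t_j-\tau_j|$. Then $f+u\ge1$. No $t_j$ is an anchor, so
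\begin{equation}\label{eq:evF}
U(t_j)>z\qquad\mbox{for all } j\in\JJ .
\end{equation}

Between $a$ and $b$ the minimiser has $1+|\JJ|+f$ segments. Compare it with the segmentation $a,\tau_{k+1},\ldots,\tau_{l-1},b$, which has $1+|\JJ|+u$ segments. By (A2), the sum of $X$ over the latter is at most $U(a)+U(b)\le2z$. The minimiser is optimal between $a$ and $b$, and $\LL\le\C'\le\C$. Hence
\begin{equation}\label{eq:evE}
\sum X_{\LL}\le2z-\beta(f-u),
\end{equation}
where the sum is over the minimiser's segments between $a$ and $b$. Note that \eqref{eq:evF} and \eqref{eq:evE} no longer involve $\C'$.

\paragraph{{\itshape Step 3: one stretch}}
Fix $k<l$ and a non-random sequence of vertices from $a\in W_k$ to $b\in W_l$. This determines $\JJ$, the $t_j$, $u$ and $f$. The vertex nearest to $\tau_j$ is at distance $\delta_j\le w$ if $j\in\JJ$, and at distance more than $w$ if $W_j$ is empty. So the sum of $d$ over the segments is at least $uw+\sum_{j\in\JJ}\delta_j$. By Markov's inequality, \eqref{eq:momL} and (A2), the events \eqref{eq:evE} and \eqref{eq:evF} have probabilities at most
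\begin{align*}
P_1&=A^{q(1+|\JJ|+f)}\exp\Big\{2\lambda z-\lambda\beta(f-u)-\frac\kappa6\Big(uw+\sum_{j\in\JJ}\delta_j\Big)\Big\},\\
P_2&=\prod_{j\in\JJ}Ae^{\kappa\delta_j-\mu z},
\end{align*}
respectively. Both occur with probability at most $\min(P_1,P_2)\le P_1^{1-\eta}P_2^\eta$.

In this product the terms in $\delta_j$ contribute a factor of at most 1, because $(1-\eta)/6\ge\eta$. Each $j\in\JJ$ contributes at most $A^qe^{-\eta\mu z}=1/\{4(2w+1)\}$. Each false vertex contributes at most $\xi$. By (A3), each empty window contributes $e^{(1-\eta)(\lambda\beta-\kappa w/6)}\le\xi$. So the probability is at most
\begin{equation}\label{eq:weight}
e^{2\lambda z}A^q\,\{4(2w+1)\}^{-|\JJ|}\,\xi^{f+u}.
\end{equation}

\paragraph{{\itshape Step 4: summing over stretches}}
Fix $k<l$, and put $v=l-k-1$ and $\ell=\tau_l-\tau_k$. There are at most $(2w+1)^2$ choices of $a$ and $b$. Each of the $v$ windows between them is either empty, with weight $\xi$, or has one of $2w+1$ representatives, with total weight $1/4$. The false vertices are a subset of at most $\ell+2w\le2\ell$ positions, each with weight $\xi$.

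Since $f+u\ge1$, we may single out one empty window or one false vertex. For given $a$ and $b$, the sum of the last two factors of \eqref{eq:weight} is then at most
\[
\Big\{v\xi\big(\tfrac14+\xi\big)^{v-1}+2\ell\xi\big(\tfrac14+\xi\big)^{v}\Big\}(1+\xi)^{2\ell}\le8\ell\xi\,2^{-v}.
\]
Here we used $n\xi\le1/4$ and $v\le\ell\le n$. Moreover,
\[
\sum_{k<l}(\tau_l-\tau_k)2^{-(l-k-1)}=\sum_{j=1}^{m+1}(\tau_j-\tau_{j-1})\sum_{k<j\le l}2^{-(l-k-1)}\le4n .
\]
So the probability of instability is at most $32n\xi(2w+1)^2A^qe^{2\lambda z}$, which equals \eqref{eq:fail}. \hfill $\Box$

\paragraph{{\itshape Proof of Corollary \ref{cor:det}}}
Regard the data as non-random. For every $\lambda>0$, conditions (A1)--(A3) hold with $A=e^{\lambda\gamma}$, $\mu=\lambda/M$, and $\lambda\kappa$ in place of $\kappa$. With $\eta=1/7$, the bound \eqref{eq:fail} is
\[
2n(8w+4)^{2+14M}\exp\big\{\lambda\big[(2+14M)q\gamma-6\beta/7\big]\big\}.
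\]
Since $2+14M\le16M<\frac67\cdot19M$, this tends to zero as $\lambda\to\infty$. A non-random event with probability less than 1 does not occur. \hfill $\Box$

\subsection*{S4\quad Proof of Theorem \ref{thm:main}}

Take $b_i=g_i(\theta(i))$ and fix $\lambda<\lambda_0$. We show that (A1) and (A2) hold with $\kappa$ a constant multiple of $\delta^2$, and with $A$ and $\mu$ constant. No constant below depends on $n$, $m$, $w$ or $\delta$. The bound for (A1) follows the classical treatment of likelihood ratio fields by \citet{IH1981}.

\paragraph{{\itshape Condition (A1)}}
Let $I_k=(x_{k-1},x_k]$ have length $\ell_k$, and put
\[
G_k(\vartheta)=\sum_{i\in I_k}[g_i(\vartheta)-b_i],\quad D_k(\vartheta)=\sum_{i\in I_k}|\vartheta-\theta(i)|^2,\quad S_k=\sum_{i\in I_k}\nabla g_i(\theta(i)).
\]
Thus $X(x_{k-1},x_k)=\min_\theta G_k(\theta)$. Let $\Theta_k$ be a maximal $\epsilon_k$-separated subset of $\Theta$, where $\epsilon_k=\omega/\sqrt{\ell_k}$ and $\omega$ is a small constant. Every $\theta\in\Theta$ is within $\epsilon_k$ of some $\vartheta\in\Theta_k$. For this $\vartheta$, the Lipschitz property gives
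\[
G_k(\theta)\ge G_k(\vartheta)-\epsilon_k|S_k|-\sum_{i\in I_k}\big(\epsilon_k|\vartheta-\theta(i)|+\epsilon_k^2\big)M_i .
\]
Also $|S_k|\le\zeta\cdot S_k$ for some $\zeta\in\{-1,1\}^p$. Therefore
\begin{equation}\label{eq:net}
\exp\Big\{-\lambda\sum_kX(x_{k-1},x_k)\Big\}\le\sum\exp\Big\{-\lambda\sum_kG_k(\vartheta_k)+\lambda Q\Big\},
\end{equation}
where the outer sum is over all choices of $\vartheta_k\in\Theta_k$ and $\zeta_k\in\{-1,1\}^p$, and
\[
Q=\sum_k\Big[\epsilon_k\,\zeta_k\cdot S_k+\sum_{i\in I_k}\big(\epsilon_k|\vartheta_k-\theta(i)|+\epsilon_k^2\big)M_i\Big].
\]

Let $\nu=\lambda\lambda_0/(\lambda_0-\lambda)$. By H\"older's inequality, each term of \eqref{eq:net} has mean at most
\[
\Big[\E e^{-\lambda_0\sum_kG_k(\vartheta_k)}\Big]^{\lambda/\lambda_0}\Big[\E e^{\nu Q}\Big]^{1-\lambda/\lambda_0}.
\]
By (B2), the first expectation is at most $\prod_kc_1e^{-c_2D_k(\vartheta_k)}$. As $\Theta$ is bounded, we can choose $\omega$ so small that (B1) applies to $\nu Q$. Since $\epsilon_k\sum_{i\in I_k}|\vartheta_k-\theta(i)|\le\omega D_k(\vartheta_k)^{1/2}$, we obtain
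\[
\log\E e^{\nu Q}\le c_1\sum_k\big\{\nu^2\omega^2p+\nu\omega D_k(\vartheta_k)^{1/2}+\nu\omega^2\big\}.
\]
The square root is absorbed by the negative linear term. So each term of \eqref{eq:net} has mean at most $\prod_kc_5e^{-c_6D_k(\vartheta_k)}$, for positive constants $c_5$ and $c_6$.

The outer sum now factorises over $k$. Let $\bar\theta_k$ be the average of $\theta(i)$ over $I_k$. By \eqref{eq:energy},
\[
D_k(\vartheta)=\ell_k|\vartheta-\bar\theta_k|^2+D_k(\bar\theta_k)\ge\ell_k|\vartheta-\bar\theta_k|^2+\tfrac12\delta^2d(x_{k-1},x_k).
\]
The points $\sqrt{\ell_k}\,\vartheta$, for $\vartheta\in\Theta_k$, are $\omega$-separated in $\mathbb{R}^p$. Hence $\sum_{\vartheta\in\Theta_k}e^{-c_6\ell_k|\vartheta-\bar\theta_k|^2}$ is bounded by a constant. This gives (A1) with $\kappa=c_6\delta^2/2$ and a constant $A$, which we may take to be at least 2.

\paragraph{{\itshape Condition (A2)}}
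For $t\in W_j$ with $1\le j\le m$, consider the observations between $t$ and $\tau_j$. Let $\theta'$ be the true parameter on the other side of $\tau_j$, and let $V(t)$ be the sum of $g_i(\theta')-b_i$ over these observations. Put $U(t)=\max\{V(t),0\}$ and $U(0)=U(n)=0$. For $t\in W_{j-1}$ and $s\in W_j$, evaluating the loss of $(t,s]$ at $\theta_j$ shows that $X(t,s)\le U(t)+U(s)$.

Each term of $V(t)$ satisfies
\[
g_i(\theta')-b_i\le(\theta'-\theta(i))\cdot\nabla g_i(\theta(i))+|\theta'-\theta(i)|^2M_i .
\]
The windows are disjoint. So for a small constant $\mu\le1$, (B1) and (B3) give, for every $\JJ'\subseteq\{1,\ldots,m\}$,
\[
\E\exp\Big\{\mu\sum_{j\in\JJ'}V(t_j)\Big\}\le\exp\Big\{2c_1\mu R^2\delta^2\sum_{j\in\JJ'}|t_j-\tau_j|\Big\}.
\]
Decrease $\mu$ so that $2c_1\mu R^2\delta^2\le\kappa$. Use $e^{\mu U}\le1+e^{\mu V}$ and expand the product over $j\in\JJ$ into $2^{|\JJ|}$ terms. This gives (A2).

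\paragraph{{\itshape Conclusion}}
Choose $\lambda<\lambda_0$ and $\eta\le1/7$ with $(1-\eta)\lambda(1+\varepsilon)\ge(1+3\varepsilon/4)\lambda_0$. Let $w=\lceil12\lambda\beta/\kappa\rceil=\OO(\delta^{-2}\log n)$, so that (A3) holds. For a suitable $c$, all true segments are longer than $2w$.

By (B3) and Lemma \ref{lem:tile}(a), $w=n^{o(1)}$ and $H=n^{o(1)}$. So \eqref{eq:fail} is at most $n^{-3\varepsilon/4+o(1)}$, which is less than $n^{-\varepsilon/2}$ for large $n$. Theorem \ref{thm:cost} and Lemma \ref{lem:tile}(a) now give the stated bounds.

On any data, TOP makes $\OO(n^2)$ fits, and both their total length and its other work are $\OO(n^3)$. If $\varepsilon\ge4$, the data are unstable with probability at most $n^{-2}$, so this event adds only $\OO(n)$ to each expectation. \hfill $\Box$

\subsection*{S5\quad Proof of Theorem \ref{thm:lower}}

Take $b_i=0$ and $U(t)=\delta^2|t-\tau_j|$ for $t\in W_j$. By \eqref{eq:energy}, the conditions of Corollary \ref{cor:det} hold with $\gamma=1$, $\kappa=\delta^2/2$ and $M=2$, since $\beta\ge38q$ for large $n$. The bounds for TOP follow. It also follows that every minimiser has $m$ changepoints. Among such segmentations only the true one has zero residual sum of squares, so it is the unique minimiser and must be the output.

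Let $\mathcal{F}$ be the set of segments fitted in a run of an exact algorithm. The same run is possible for every superadditive cost that agrees with $\C$ on $\mathcal{F}$. The true segmentation must therefore be optimal for every such cost.

(a) Lowering the cost of a segment of length one preserves \eqref{eq:super}. The true segmentation has no such segment. If one of them were not in $\mathcal{F}$, lowering its cost far enough would destroy optimality. So all $n$ of them are in $\mathcal{F}$.

(b) Let $u=\lfloor1/(4\delta^2)\rfloor$, so that $1/(8\delta^2)\le u\le w/2$. For $2\le j\le m$, take any $(t,s]\ne(\tau_{j-1},\tau_j]$ with $|t-\tau_{j-1}|\le u$ and $|s-\tau_j|\le u$. Moving $\tau_{j-1}$ to $t$ and $\tau_j$ to $s$ increases \eqref{eq:aim} by at most $2u\delta^2\le1/2$.

The cost $\C$ satisfies \eqref{eq:super} with a margin of at least 1. So we can lower the single value $\C(t,s)$ by 1 and keep superadditivity. This would make the moved segmentation strictly better than the true one. Hence $(t,s]\in\mathcal{F}$.

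For each $j$ there are at least $4u^2\ge1/(16\delta^4)$ such segments, each of length at least $(\tau_j-\tau_{j-1})/2$. Summing over $j$ gives (b).

(c) Here $\C=-1$ on every segment. Add $(0,n]$ to $\mathcal{F}$, which increases the total length by at most $n$. Let $h(t,s)$ be the least number of members of $\mathcal{F}$ that tile $(t,s]$. This is finite by the proof of (a). The cost $-h$ is superadditive and agrees with $\C$ on $\mathcal{F}$. Under it, the output has penalised cost $\beta-1$, while a single changepoint at $s$ gives at most $2\beta-1-h(0,s)$. So $h(0,s)\le\beta$ for all $s$.

Regard $\mathcal{F}$ as a graph on the points $0,\ldots,n$ of the line. Every point is then joined to $0$ by a path of at most $\beta=\OO(\log n)$ edges. \citet{Dinitz2008} prove that a spanning graph of $n$ unit-spaced points on a line, in which every point can be reached from a fixed root in $\OO(\log n)$ edges, has total edge length $\Omega(n\log n)$. This gives (c). \hfill $\Box$

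\end{document}
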